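\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\title{A short proof of the characterisation of square-reflexive fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\zz}{\mathbb Z}
\newcommand{\N}{\mathsf N}
\newcommand{\kk}{\mathsf k}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ovl}{\overline}
\newcommand{\vf}{\varphi}
\newcommand{\s}{\sigma}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\renewenvironment{proof}{\par\noindent {\em Proof:}}{\hfill$\Box$\medskip}

\begin{document}

\begin{abstract}
Becher and Gupta showed that a field $E$ of characteristic not $2$ is square-reflexive precisely when $E(X)$ has $u$-invariant at most $4$ and isotropy over $E(X)$ is detected by the discrete valuations trivial on $E$.
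A short proof of this theorem is given, using only Milnor's exact sequence and textbook facts on quadratic forms and symbols.
Their theorems on finite, pseudo-algebraically closed and weakly square-reflexive fields are recovered as well.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 12E05, 12E30, 19D45
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a field of characteristic not $2$. If $E$ is finite, then the Hasse--Minkowski Theorem decides isotropy of quadratic forms over $E(X)$ by local conditions, and it shows that no anisotropic form over $E(X)$ has dimension above $4$. Becher and Gupta \cite{BG} found a condition on polynomials over $E$ which describes all the fields with these two properties.

We recall their definitions. For a commutative ring $R$, let $R^{\times 2}$ be the group of squares of units of $R$. For a nonzero $f\in E[X]$, put $E_f=E[X]/(f)$. A square-free polynomial $f$ with leading coefficient $c$ is \emph{square-reflexive} if, for each $\alpha\in E_f^\times$ with $\N_{E_f/E}(\alpha)\in E^{\times2}\cup cE^{\times2}$, some nonzero $g\in E[X]$ coprime to $f$ satisfies
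\begin{equation}\label{def}
g+(f)\in\alpha E_f^{\times2}\qquad\text{and}\qquad f+(g)\in E_g^{\times2}.
\end{equation}
The field $E$ is \emph{square-reflexive} if all square-free polynomials over $E$ are so. It is \emph{weakly square-reflexive} if each of them has a square-reflexive multiple.

The purpose of this note is to give a simpler proof of the main theorem of \cite{BG}, which we obtain as Theorem~\ref{main}.

\begin{thmA}[Becher--Gupta]
Square-reflexivity of $E$ is equivalent to the conjunction of the following two conditions:
\begin{enumerate}[$(i)$]
\item All quadratic forms of dimension $5$ over $E(X)$ are isotropic.
\item A quadratic form over $E(X)$ is isotropic whenever it is isotropic over the completion at each $\zz$-valuation of $E(X)$ that is trivial on $E$.
\end{enumerate}
\end{thmA}

The proof in \cite{BG} is the only earlier one known to us. It draws on other research papers at three points, and we replace each of these steps by a short direct argument.

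The first is to show that square-reflexivity forces the Milnor $K$-group $\kk_2E$ to vanish. In \cite[Propositions 4.3 and 4.4]{BG}, real fields are treated separately and then a theorem on biquaternion algebras from \cite{Bec20} is applied. We observe instead that a symbol $\{f,g\}$ which is unramified at a simple zero of $f$ is trivial over the completion at that zero. Comparing two zeros shows that $\kk_2$ vanishes for $E$ and, at no extra cost, for all the residue fields (Proposition~\ref{residue}).

The second is Condition $(i)$, which \cite{BG} derives from the theorem on triple linkage in \cite{Bec18}. With the residue fields under control, it follows from the local-global principle in dimension $4$ by weak approximation, as in the usual proof of the Hasse--Minkowski Theorem \cite[Chap.~IV, \S3]{Ser73}.

The third is the converse implication. In \cite[Lemmas 6.7 and 6.8]{BG}, one takes a counterexample of least degree, reduces the degree with the Bezoutian forms of \cite{BR17}, and checks local isotropy case by case. We use Condition $(i)$ to write the relevant element of $\kk_2E(X)$ as a single symbol, to which $(ii)$ applies at once (Proposition~\ref{converse}). This works for one polynomial at a time, so it also answers \cite[Question~6.6]{BG} positively for the fields that satisfy $(i)$.

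What we keep from \cite{BG} is the translation of \eqref{def} into a statement on ramification. Section~\ref{S:ram} proves it in a form that treats all places alike.

The proof of Theorem~A ends with Section~\ref{S:lgp}. In Section~\ref{S:compl} we add proofs of the two other theorems from the introduction of \cite{BG}.

\begin{thmB}[Becher--Gupta]
Finite fields and pseudo-algebraically closed fields of characteristic not $2$ are square-reflexive.
\end{thmB}

\begin{thmC}[Becher--Gupta]
If $E$ is weakly square-reflexive, then Condition $(i)$ holds, and for any finite family of $3$-dimensional forms over $E(X)$ with trivial determinant, some element of $E(X)^\times$ is represented by all of them.
\end{thmC}

\section{Preliminaries}

All quadratic forms are regular, and our notation follows \cite{Lam05}. Let $K$ be a field of characteristic not $2$. The supremum of the dimensions of the anisotropic forms over $K$ is denoted by $u(K)$. An orthogonal sum $\vf\perp\psi$ of nonzero forms is isotropic if and only if, for some $t\in K^\times$, $\vf$ represents $t$ and $\psi$ represents $-t$. The $3$-dimensional forms of trivial determinant are the forms $\la -a,-b,ab\ra$ with $a,b\in K^\times$. Any form of dimension at least $3$ has such a subform after scaling.

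Let $\kk_1K$ and $\kk_2K$ be the Milnor $K$-groups of $K$ modulo $2$. Thus $\kk_1K$ is $K^\times/K^{\times2}$, written additively with elements $\{a\}$. The group $\kk_2K$ is generated by the \emph{symbols} $\{a,b\}$, which are symmetric and bilinear in the square classes of $a,b\in K^\times$ and satisfy $\{a,1-a\}=0$ for $a\neq 1$. We say that $f\in K^\times$ is a \emph{slot} of $\s\in\kk_2K$ if $\s=\{f,g\}$ for some $g\in K^\times$.

\begin{prop}\label{slot}
Let $a,b,f,g\in K^\times$.
\begin{enumerate}[$(a)$]
\item $\{a,b\}=\{f,g\}$ if and only if $\la -a,-b,ab\ra\simeq\la -f,-g,fg\ra$.
\item $f$ is a slot of $\{a,b\}$ if and only if $\la f,-a,-b,ab\ra$ is isotropic.
\item $\{a,b\}=0$ if and only if $\la -a,-b,ab\ra$ is isotropic. Hence $\kk_2K=0$ if and only if $u(K)\leq2$.
\end{enumerate}
\end{prop}
\begin{proof}
Part $(a)$ is \cite[Theorem~1.8]{EL72} combined with Witt cancellation. It implies $(b)$ and $(c)$: a $3$-dimensional form of trivial determinant represents $-f$ exactly when it is isometric to some $\la -f,-g,fg\ra$, and it is isotropic exactly when it is isometric to $\la -1,-1,1\ra$.
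\end{proof}

From now on, $F=E(X)$. Let $\mc P$ consist of the monic irreducible polynomials in $E[X]$, and put $\mc P'=\mc P\cup\{\infty\}$. The $\zz$-valuations on $F$ trivial on $E$ are the $p$-adic valuations $v_p$ for $p\in\mc P$ and $v_\infty=-\deg$. For $p\in\mc P'$, let $F_p$ be the completion of $F$ at $v_p$. Its residue field is $E_p$, where $E_\infty=E$. By Hensel's Lemma, a unit $b$ for $v_p$ is a square in $F_p$ if and only if its residue $\ovl b$ is a square in $E_p$. In particular, $F_p^{\times2}$ is open in $F_p$. A form over $F$ is \emph{locally isotropic} if it is isotropic over $F_p$ for all $p\in\mc P'$.

The residue homomorphism $\partial_p:\kk_2F_p\to\kk_1E_p$ is determined by
\[\partial_p\{a,b\}=v_p(a)\cdot\{\ovl b\}\qquad\text{for $a,b\in F_p^\times$ with $v_p(b)=0$.}\]
We apply it also to elements of $\kk_2F$. The next two statements are classical.

\begin{prop}[Springer, Milnor]\label{local}
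Let $p\in\mc P'$. Then $u(F_p)=2u(E_p)$, and there is an exact sequence
\[0\longrightarrow\kk_2E_p\stackrel{\iota_p}{\longrightarrow}\kk_2F_p\stackrel{\partial_p}{\longrightarrow}\kk_1E_p\longrightarrow0,\]
where $\iota_p\{\ovl a,\ovl b\}=\{a,b\}$ for all units $a,b$.
\end{prop}
\begin{proof}
See \cite[Chap.~VI, Corollary~1.10]{Lam05} and \cite[Lemma~2.6]{Mil70}.
\end{proof}

\begin{thm}[Milnor, Weil]\label{milnor}
The sequence
\[0\longrightarrow\kk_2E\longrightarrow\kk_2F\stackrel{(\partial_p)}{\longrightarrow}\bigoplus_{p\in\mc P}\kk_1E_p\longrightarrow0\]
is exact, and $\partial_\infty\s=\sum_{p\in\mc P}\N_{E_p/E}(\partial_p\s)$ for all $\s\in\kk_2F$.
\end{thm}
\begin{proof}
See \cite[Theorem~2.3]{Mil70} and \cite[(7.2.1), (7.2.4), (7.2.5)]{GS06}.
\end{proof}

\section{Ramification and square-reflexive polynomials}\label{S:ram}

Fix a square-free $f\in E[X]$ with leading coefficient $c$. For $p\in\mc P'$, let $R_p(f)$ be the subgroup of $\kk_1E_p$ formed by the residues $\partial_p\{f,g\}$ with $g\in F_p^\times$. The formula for $\partial_p$ gives
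\[
R_p(f)=\begin{cases}
\kk_1E_p&\text{if $v_p(f)$ is odd,}\\
\{0,\{\ovl f\}\}&\text{if $p\in\mc P$ and $p\nmid f$,}\\
\{0,\{c\}\}&\text{if $p=\infty$ and $\deg(f)$ is even.}
\end{cases}
\]
We consider the group
\[A(f)=\{\s\in\kk_2F\mid\partial_p\s\in R_p(f)\text{ for all }p\in\mc P'\}.\]
It contains $\kk_2E$ and all symbols with slot $f$. We show that $f$ is square-reflexive exactly when these elements generate $A(f)$. The arguments in this section are adapted from the proofs of \cite[Propositions 3.7, 3.9 and Theorem~6.1]{BG}.

\begin{lem}\label{coprime}
Any symbol in $\kk_2F$ with slot $f$ equals $\{f,g\}$ for a square-free polynomial $g$ coprime to $f$.
\end{lem}
\begin{proof}
Write the symbol as $\{f,g\}$ with $g$ a square-free polynomial. Let $h=\gcd(f,g)$, which we may suppose nonconstant, and write $f=hf_0$ and $g=hg_0$. As $h,f_0,g_0$ are pairwise coprime, $g_0(h-f_0)$ is nonzero and coprime to $f$. From $\{f,h^2-f\}=\{fh^{-2},1-fh^{-2}\}=0$ we get
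\[\{f,g\}=\{f,g(h^2-f)\}=\{f,g_0(h-f_0)\}.\]
Now remove the square factors of $g_0(h-f_0)$.
\end{proof}

\begin{prop}\label{translate}
The following are equivalent:
\begin{enumerate}[$(i)$]
\item $f$ is square-reflexive.
\item Every $\s\in A(f)$ has the form $\{f,g\}+\gamma$ with $g\in F^\times$ and $\gamma\in\kk_2E$.
\end{enumerate}
\end{prop}
\begin{proof}
We have $E_f=\prod_{p\mid f}E_p$. Let us say that $\s\in\kk_2F$ \emph{realises} $\alpha=(\alpha_p)\in E_f^\times$ if $\partial_p\s=\{\alpha_p\}$ for $p\mid f$ and $\partial_p\s=0$ for all other $p\in\mc P$. By Theorem~\ref{milnor}, each $\alpha$ is realised by some $\s$, which is unique modulo $\kk_2E$ and satisfies $\partial_\infty\s=\{\N_{E_f/E}(\alpha)\}$.

For a nonzero polynomial $g$ coprime to $f$, the residue $\partial_p\{f,g\}$ is $\{\ovl g\}$ for $p\mid f$, and it is $v_p(g)\{\ovl f\}$ for all other $p\in\mc P$. So \eqref{def} implies that $\{f,g\}$ realises $\alpha$, and the converse holds if $g$ is square-free.

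Assume $(i)$ and let $\s\in A(f)$. We are free to change $\s$ by symbols with slot $f$. Adding $\{f,p\}$ for each $p\in\mc P$ with $p\nmid f$ and $\partial_p\s\neq0$, we arrange that $\partial_p\s=0$ for all $p\in\mc P$ not dividing $f$. If $\deg(f)$ is odd, we further arrange that $\partial_\infty\s=0$, by adding $\{f,e\}$ for a suitable $e\in E^\times$. Now $\s$ realises some $\alpha\in E_f^\times$, and $\{\N_{E_f/E}(\alpha)\}=\partial_\infty\s\in\{0,\{c\}\}$. By $(i)$, $\alpha$ is also realised by some $\{f,g\}$. Hence $\s-\{f,g\}\in\kk_2E$.

Assume $(ii)$ and let $\alpha\in E_f^\times$ have norm in $E^{\times2}\cup cE^{\times2}$. An element realising $\alpha$ then lies in $A(f)$. By $(ii)$ and Lemma~\ref{coprime}, $\alpha$ is realised by $\{f,g\}$ for a square-free polynomial $g$ coprime to $f$. This $g$ satisfies \eqref{def}.
\end{proof}

\section{Weakly square-reflexive fields}

The following statement is the key step. Its proof uses one zero of a square-reflexive polynomial to remove the constant $\gamma$ in Proposition~\ref{translate}, and a second zero to split a given symbol.

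\begin{prop}\label{residue}
If $E$ is weakly square-reflexive, then $\kk_2E_p=0$ for all $p\in\mc P'$.
\end{prop}
\begin{proof}
Since $E_\infty=E=E_X$, it suffices to treat $p\in\mc P$. Consider a symbol $\{\ovl a,\ovl b\}\in\kk_2E_p$, where $a,b\in E[X]$ are coprime to $p$. Fix $q\in\{X,X-1\}$ different from $p$. By the Chinese Remainder Theorem we may take $a\equiv1\bmod q$. After adding a high even power of $pq$, we may also take $a$ monic of even degree. Then $a$ is a square in $F_q$ and in $F_\infty$. So $\s=\{a,b\}\in\kk_2F$ vanishes over these two fields. Moreover $\partial_p\s=0$.

Choose a square-reflexive polynomial $f$ divisible by $p$, by $q$ and by all $r\in\mc P$ with $\partial_r\s\neq0$. Then $\s\in A(f)$. By Proposition~\ref{translate} and Lemma~\ref{coprime},
\[\s=\{f,g\}+\gamma\]
with $\gamma\in\kk_2E$ and $g\in E[X]$ coprime to $f$. For $r\in\{p,q\}$ we have $\{\ovl g\}=\partial_r\s=0$ in $\kk_1E_r$. Hence $g$ is a square in $F_r$, and $\s=\gamma$ over $F_r$.

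For $r=q$, where $E_q=E$, this says that $\iota_q(\gamma)=0$, so $\gamma=0$ by Proposition~\ref{local}. For $r=p$ it then says that $\iota_p\{\ovl a,\ovl b\}=0$, so $\{\ovl a,\ovl b\}=0$.
\end{proof}

\section{The local-global principle}\label{S:lgp}

We first treat the $4$-dimensional forms of a fixed determinant.

\begin{prop}\label{four}
Suppose that $\kk_2E=0$ and that $f\in E[X]$ is square-reflexive. Then all locally isotropic $4$-dimensional forms over $F$ of determinant $fF^{\times2}$ are isotropic.
\end{prop}
\begin{proof}
Up to scaling, such a form is $\la f,-a,-b,ab\ra$ with $a,b\in F^\times$. By Proposition~\ref{slot}, $f$ is a slot of $\{a,b\}$ over every $F_p$, so $\{a,b\}\in A(f)$. By Proposition~\ref{translate}, $f$ is a slot of $\{a,b\}$ over $F$. Hence the form is isotropic.
\end{proof}

\begin{prop}\label{converse}
Suppose that $u(F)\leq4$, and let $f\in E[X]$ be square-free. If all locally isotropic $4$-dimensional forms over $F$ of determinant $fF^{\times2}$ are isotropic, then $f$ is square-reflexive.
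\end{prop}
\begin{proof}
We use two standard consequences of $u(F)\leq4$. First, as $6$-dimensional forms are isotropic, any two $3$-dimensional forms over $F$ represent a common nonzero element. By Proposition~\ref{slot}, any two symbols thus have a common slot, so their sum is a symbol. Hence every element of $\kk_2F$ is a symbol. Second, for $p\in\mc P'$, every square class of $F_p$ meets $F$, so $2u(E_p)=u(F_p)\leq4$. Hence $\kk_2E_p=0$, and $\partial_p$ is injective on $\kk_2F_p$ by Proposition~\ref{local}.

Now let $\s\in A(f)$ and write $\s=\{a,b\}$. For each $p\in\mc P'$ we have $\partial_p\s=\partial_p\{f,g_p\}$ for some $g_p\in F_p^\times$, and therefore $\s=\{f,g_p\}$ over $F_p$. By Proposition~\ref{slot}, the form $\la f,-a,-b,ab\ra$ is locally isotropic. It is then isotropic, so $f$ is a slot of $\s$. Proposition~\ref{translate} shows that $f$ is square-reflexive.
\end{proof}

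We can now prove Theorem~A.

\begin{thm}\label{main}
The field $E$ is square-reflexive if and only if $u(F)\leq4$ and all locally isotropic forms over $F$ are isotropic.
\end{thm}
\begin{proof}
The conditions are sufficient by Proposition~\ref{converse}.

Assume that $E$ is square-reflexive. By Proposition~\ref{residue}, $\kk_2E_p=0$ for all $p\in\mc P'$, and in particular $\kk_2E=0$. By Propositions \ref{slot} and \ref{local}, $u(F_p)\leq4$ and $\partial_p$ is injective on $\kk_2F_p$.

We check that locally isotropic forms of dimension at most $4$ are isotropic. In dimension $1$ there are none. In dimension $2$, note that a square-free polynomial which is a square in every $F_p$ is constant, and is a square in $E_\infty=E$. In dimension $3$, if $\la -a,-b,ab\ra$ is locally isotropic, then all residues of $\{a,b\}$ vanish, so $\{a,b\}\in\kk_2E=0$ and the form is isotropic. In dimension $4$, the determinant is given by a square-free polynomial, so Proposition~\ref{four} applies.

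It remains to show that any $5$-dimensional form $\vf$ over $F$ is isotropic. After scaling, $\vf=\la c,d\ra\perp\psi$ with $\psi=\la -a,-b,ab\ra$ and $a,b,c,d\in F^\times$. Take a finite nonempty set $S\subseteq\mc P'$ such that $\partial_p\{a,b\}=0$ for $p\notin S$. For $p\notin S$ we then have $\{a,b\}=0$ over $F_p$, so $\psi$ is isotropic over $F_p$. For $p\in S$, as $\vf$ is isotropic over $F_p$, there are $x_p,y_p\in F_p$ such that $t_p=cx_p^2+dy_p^2$ is nonzero and $\la t_p\ra\perp\psi$ is isotropic over $F_p$. By weak approximation, there are $x,y\in F$ with
\[t=cx^2+dy^2\in t_pF_p^{\times2}\qquad\text{for all }p\in S.\]
The $4$-dimensional subform $\la t\ra\perp\psi$ of $\vf$ is locally isotropic, hence isotropic.
\end{proof}

\section{Examples and common slots}\label{S:compl}

We turn to Theorems B and C, which were not used above. For Theorem~B we follow the strategy of \cite{BG}. Recall that $E$ is \emph{pseudo-algebraically closed} if all geometrically integral curves over $E$ have rational points. For separable $f$, the curve in the next proof is the transfer curve of \cite[Theorem~8.5]{BG}. We obtain its irreducibility directly from Kummer theory, without studying systems of quadrics.

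\begin{lem}\label{linear}
Let $E$ be pseudo-algebraically closed, let $f\in E[X]$ be square-free and nonconstant, and put $\theta=X+(f)$. For every $\alpha\in E_f^\times$ there is $a\in E$ with $\theta-a\in\alpha E_f^{\times2}$.
\end{lem}
\begin{proof}
Let $\theta_1,\dots,\theta_r$ be the distinct roots of $f$ in an algebraic closure $\ovl E$. In characteristic $0$ put $m=1$. Otherwise let $m$ be a power of the characteristic such that all $\theta_i^m$ are separable over $E$. Then $m$ is odd, the algebra $L=E[\theta^m]$ contains $\alpha^m$ as a unit, and $\theta^m$ has minimal polynomial $\prod_i(X-\theta_i^m)$. Thus $L\otimes_E\ovl E\simeq\ovl E^{\,r}$.

Written in an $E$-basis of $L$, the conditions $\theta^m-T^m=\alpha^mY^2$ and $\N_{L/E}(Y)\neq0$ on $(T,Y)\in E\times L$ define an affine $E$-scheme $C$. Over $\ovl E$ it is given by
\[Y_i^2=e_i(\theta_i-T)^m,\qquad Y_i\neq0\qquad(1\leq i\leq r)\]
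with constants $e_i\neq0$. The coordinate ring over $\ovl E$ is free over $\ovl E[T,f(T)^{-1}]$, so it embeds in
$\ovl E(T)[Y_1,\dots,Y_r]/(Y_i^2-e_i(\theta_i-T)^m)_{i}$.
This algebra is a field, because the elements $\theta_i-T$ are independent modulo squares in $\ovl E(T)$. Hence $C$ is a geometrically integral curve. A rational point of $C$ gives $a\in E$ with $(\theta-a)^m\in\alpha^mE_f^{\times2}$. Since $m$ is odd, the claim follows.
\end{proof}

\begin{thm}\label{examples}
If $E$ is a finite field or a pseudo-algebraically closed field, then all square-free $f\in E[X]$ are square-reflexive.
\end{thm}
\begin{proof}
Let $f$ have degree $n$ and leading coefficient $c$. We may assume that $n\geq1$. Put $\theta=X+(f)$, $\N=\N_{E_f/E}$ and $d=(-1)^nc$. The symmetry of the resultant gives
\begin{equation}\label{res}
\N_{E_q/E}(f+(q))=d^{\deg(q)}\,\N(q(\theta))\qquad\text{for }q\in\mc P.
\end{equation}
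Let $\alpha\in E_f^\times$ with $\N(\alpha)\in E^{\times2}\cup cE^{\times2}$. Solvability of \eqref{def} is unaffected by scaling $\alpha$ by $E^\times$, so for odd $n$ we may assume that $\N(\alpha)\in E^{\times2}$. In all cases, $d^{\varepsilon}\N(\alpha)\in E^{\times2}$ for some $\varepsilon\in\{0,1\}$.

Let $E$ be finite. By Kornblum's theorem \cite[Theorem~4.8]{Ros02}, in every sufficiently large degree there is $q\in\mc P$ with $q(\theta)=\alpha$. Take $\deg(q)\equiv\varepsilon\bmod2$. By \eqref{res}, $f+(q)$ has square norm, so it is a square in the finite field $E_q$. Thus $g=q$ satisfies \eqref{def}.

Let $E$ be pseudo-algebraically closed. By \eqref{res}, $f(a)=d\,\N(\theta-a)$ for $a\in E$. If $\varepsilon=1$, take $a$ as in Lemma~\ref{linear}. Then $f(a)\in E^{\times2}$, and $g=X-a$ satisfies \eqref{def}. Suppose that $\varepsilon=0$. The roots of $f$ have odd multiplicity, so the curve $Y^2=f(X)$, $Y\neq0$ is geometrically integral. Hence $f(b)\in E^{\times2}$ for some $b\in E$. Lemma~\ref{linear} gives $a\in E$ with $\theta-a\in(\theta-b)\alpha E_f^{\times2}$, and then $f(a)\in f(b)\N(\alpha)E^{\times2}=E^{\times2}$. Take $g=(X-a)(X-b)$ if $a\neq b$, and $g=1$ otherwise.
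\end{proof}

By Proposition~\ref{slot}, the following statement is Theorem~C. Its proof uses two more classical facts. An isotropic Pfister form is hyperbolic \cite[Chap.~X, Theorem~1.7]{Lam05}. A form over $F$ which is hyperbolic over every $F_p$ is hyperbolic, since by \cite[Theorem~5.3]{Mil70} its Witt class comes from the Witt group of $E$, which embeds in that of $F_\infty$.

\begin{thm}
If $E$ is weakly square-reflexive, then any finitely many elements of $\kk_2F$ have a common slot, and $u(F)\leq4$.
\end{thm}
\begin{proof}
By Proposition~\ref{residue}, $\kk_2E=0$ and $u(F_p)\leq4$ for all $p\in\mc P'$. For the first claim we argue as in \cite[Theorem~5.7]{BG}. Let $\Sigma\subseteq\kk_2F$ be finite. If $E$ is infinite, a substitution $X\mapsto e+X^{-1}$ with suitable $e\in E$ allows us to assume that $\partial_\infty$ vanishes on $\Sigma$. Choose a square-reflexive $f$ divisible by each $p\in\mc P$ such that $\partial_p$ does not vanish on $\Sigma$. If $E$ is finite, Theorem~\ref{examples} lets us take the leading coefficient of $f$ to be a nonsquare, so that $R_\infty(f)=\kk_1E$. In both cases $\Sigma\subseteq A(f)$, and $f$ is a common slot by Proposition~\ref{translate}.

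A $5$-dimensional form over $F$ is similar to some $\vf=\la c,d,-a,-b,ab\ra$. Write $\{a,b\}=\{f,g\}$ and $\{c,d\}=\{f,h\}$ with $f,g,h\in F^\times$, and put $\pi=\la1,-f\ra\otimes\la h,-g\ra$. By Proposition~\ref{slot},
\[\vf\perp\la -cd\ra\simeq\la f,h,-fh\ra\perp\la -f,-g,fg\ra\simeq\la cd,-cd\ra\perp\pi,\]
so $\vf\simeq\la cd\ra\perp\pi$. The form $\pi\perp cdh\,\pi$ is similar to a $3$-fold Pfister form. Over each $F_p$ it is isotropic and thus hyperbolic, so it is hyperbolic over $F$. Therefore $\pi\simeq-cdh\,\pi$. As $\pi$ represents $h$, it also represents $-cd$. Hence $\vf$ is isotropic.
\end{proof}

\end{document}
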